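\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[]{On quasi-Sidon sets \\ and suprema of autoconvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \subset \{1,\dots,N\}$ be quasi-Sidon, meaning that $|A+A| = (1+o(1))\binom{|A|}{2}$. We show that the largest possible size of $A$ is
$$ \left( \frac{2}{\sqrt{c}} + o(1) \right)\sqrt{N},$$
where $c$ is the infimum of $\|f*f\|_{L^\infty}$ over all probability densities $f$ on $[-1/4,1/4]$. This answers a question of Erd\H{o}s and Freud. Known estimates for $c$ place the constant between 1.631 and 1.759; the earlier range was 1.154 to 1.864. More generally, for every $h \geq 2$ we show that the largest $h$-fold sumset of a set of $\alpha N^{1/h}$ integers in $\{1,\dots,N\}$ is given asymptotically by a relaxation of the problem to step functions.
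\end{abstract}
\maketitle

\section{Introduction}
\subsection{Quasi-Sidon sets.}
A Sidon set is a set whose pairwise sums are all different. The largest one in $[N] = \{1,\dots,N\}$ has $(1+o(1))\sqrt N$ elements \cite{et, singer}. In 1991, Erd\H{o}s \& Freud \cite{ef} asked how much is gained if only \emph{almost} all sums have to be different. A sequence of sets $A_N \subset [N]$ with $|A_N| \to \infty$ is called \emph{quasi-Sidon} if
$$ |A_N + A_N| = (1+o(1)) \binom{|A_N|}{2}.$$
Let $\omega$ be the supremum of $\limsup |A_N|/\sqrt N$ over such sequences. The question is Problem 840 in \cite{bloom}, and the published bounds known to us are
\begin{align*}
\omega &\geq 1 \qquad &&\mbox{Sidon sets}\\
&\geq 1.154 &&\mbox{Erd\H{o}s \& Freud \cite{ef}}\\
\omega &\leq 2 &&\mbox{trivial}\\
&\leq 1.864 &&\mbox{Pikhurko \cite{pik}.}
\end{align*}
The lower bound $2/\sqrt3 = 1.154\ldots$ comes from the union of a Sidon set and its mirror image. Pikhurko obtained his bound while studying the more general problem of maximizing $|A+A|$ among subsets of $[N]$ of a given size.

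\subsection{A continuous problem.}
Let $c$ be the largest constant such that every integrable $f \geq 0$ supported in $[-1/4,1/4]$ satisfies
$$ \|f*f\|_{L^\infty(\R)} \geq c \left( \int_{\R} f(x) dx \right)^2.$$
This constant goes back to Schinzel \& Schmidt \cite{ss}. Cilleruelo, Ruzsa \& Vinuesa \cite{crv} proved that it governs the size of sets in which each sum has at most $g$ representations, in the limit $g \to \infty$. No closed form is known. Cloninger \& Steinerberger \cite{cs} showed $c \geq 1.28$ and Matolcsi \& Vinuesa \cite{mv} showed $c \leq 1.51$. More recent computations \cite{kp, ttt} give
$$ 1.2937 \leq c \leq 1.5029.$$

\subsection{The result.}
When $g$ is large, it is natural for the number of representations to follow a continuous profile. We prove that the same constant also decides the problem in which a typical sum has a single representation.

\begin{thm}
Every quasi-Sidon sequence $A_N \subset [N]$ satisfies
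$$ |A_N| \leq \left( \frac{2}{\sqrt c} + o(1) \right) \sqrt N,$$
and there is one for which equality holds. In particular, $\omega = 2/\sqrt{c}$ and $1.631 \leq \omega \leq 1.759$.
\end{thm}

Our use of step functions resembles an idea of Cloninger \& Steinerberger \cite{cs}. They cut a function into pieces living on short intervals and keep track of just two facts about the convolution of two pieces: supports add and masses multiply. This yields a relaxed problem about step functions. Similar bookkeeping bounds the size of a sumset, and our main work is to show that nothing is lost in it: every step function is realized by sets of integers. Apart from the prime number theorem, the proof is self-contained. The computations quoted above are used only for the two decimal values.

\section{Some intuition}
It costs little to treat sums of $h \geq 2$ elements. We write $hA$ for the $h$-fold sumset and $f^{*h}$ for the $h$-fold convolution. Suppose that $A$ has about $N^{1/h} f(x) dx$ elements in $[xN, (x+dx)N]$. Then about $N f^{*h}(x) dx/h!$ unordered sums fall into that interval, which contains $N dx$ integers. The number of different sums is at most the smaller of the two. This suggests defining
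$$ \Phi(f) = \int_{\R} \min\left\{ 1, \frac{f^{*h}(x)}{h!} \right\} dx \qquad \mbox{and} \qquad S_h(\alpha) = \sup_f \Phi(f),$$
where the supremum is over all $f \geq 0$ supported in $[0,1]$ with $\int f = \alpha$. Let $c_h$ be the infimum of $\|f^{*h}\|_{L^\infty}$ over probability densities on $[0,1]$. Then $1/h \leq c_h \leq 1$ and, by rescaling, $c_2 = c/2$.

\begin{thm}[Full result]
For every $h \geq 2$ and $\alpha > 0$,
$$ \lim_{N \to \infty} \frac{1}{N} \max\left\{ |hA| : A \subset [N],~ |A| \leq \alpha N^{1/h} \right\} = S_h(\alpha).$$
Moreover, $S_h(\alpha)$ equals the trivial bound $\alpha^h/h!$ if and only if $\alpha^h \leq h!/c_h$.
\end{thm}

For $h=2$ this identifies the limit in Pikhurko's problem. It also answers a second question from \cite{ef} (Problem 819 in \cite{bloom}): how many elements of $[N]$ can lie in $A+A$ if $A \subset [N]$ and $|A| \leq \sqrt N$? Erd\H{o}s \& Freud showed that the answer is between $(3/8 - o(1))N$ and $(1/2+o(1))N$. Since $c_2 \leq 1$, we have $S_2(\sqrt2) = 1$, and applying the theorem to $\lfloor N/2 \rfloor$ shows that $1/2$ is correct.

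\medskip

We describe the construction informally for $h=2$. A random set with profile $f$ does not work, because a fixed proportion of its sums collide. Our set is instead a union of a bounded number of pieces $A_u$. Each piece is close to an arithmetic progression and lives in a short interval with index $\psi(u)$. The sumset $A_u + A_v$ then lives near the index $\psi(u) + \psi(v)$, where it competes for room with other pairs. We separate the competing pairs by giving them different residues modulo a prime $p$, with a new prime for each region of the sumset. For this, $p$ has to divide the common differences of all pieces involved.

There is an obstacle. If $\{u,u'\}$ and $\{v,v'\}$ use the same prime, then $A_u + A_v$ is also confined to few residue classes modulo $p$, although it belongs to another region. We therefore want the pairs of each region to form an \emph{induced matching} in the graph of all pairs that we use. The obstacle arises when
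$$ \psi(u) - \psi(v) \approx \psi(v') - \psi(u'),$$
which is a coincidence between differences. So we start from a subset of $\Z^D$ with almost all sums distinct but very few differences, and let $\psi$ be a random projection. The projection can be so coarse that the sums cover the line many times, and hence evenly, while new coincidences between differences remain rare.

Several ingredients have a history. Sets with many sums and few differences were constructed by Ruzsa \cite{ruzsa}; Lemma 3 is a version adapted to our purpose. Nearly complete graphs that split into induced matchings are due to Birk, Linial \& Meshulam \cite{blm} and Alon, Moitra \& Sudakov \cite{ams}. Sampling a coarse random set from $f$ and then inserting a finer structure is the strategy of \cite{crv}, and unions of progressions are a classical source of large sumsets (see \cite{pik}).

\section{Details and Proofs}
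\subsection{Step functions.}
We fix $h \geq 2$. The functional $\Phi$ is continuous on nonnegative functions in $L^1$. Hence $S_h(\alpha)$ is also the supremum over \emph{step functions}, by which we mean nonnegative functions on $[0,1)$ that are constant on each interval $[j/n, (j+1)/n)$ for some $n$. Multiplying $f$ by a constant shows that
$$ S_h(\alpha) \leq S_h(\alpha') \leq (\alpha'/\alpha)^h S_h(\alpha) \qquad \mbox{for } \alpha \leq \alpha',$$
so $S_h$ is nondecreasing and continuous. We begin with the easy half of the result.

\begin{lemma}
If $A \subset [N]$ and $|A| \leq \alpha N^{1/h}$, then $|hA| \leq S_h(\alpha) N + |A|^{h-1}$.
\end{lemma}
\begin{proof}
Let $\chi$ be the uniform probability density on $[-1/N, 0)$, and let $Y$ be the set of sums of $h$ distinct elements of $A$. Then $|hA| \leq |Y| + |A|^{h-1}$. Put
$$ f(x) = N^{-1/h} \sum_{a \in A} \chi\left(x - \frac aN\right) \qquad \mbox{and} \qquad F(x) = \frac1N \sum_{y \in Y} \chi^{*h}\left(x - \frac yN\right).$$
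The function $f$ is a step function with $\int f \leq \alpha$. Each $y \in Y$ has at least $h!$ ordered representations, so expanding the convolution gives $F \leq f^{*h}/h!$. Also $F \leq 1$, because $F$ is the convolution of an indicator function with the probability density $\chi^{*(h-1)}$. Thus $|Y|/N = \int F \leq \Phi(f) \leq S_h(\alpha)$.
\end{proof}

\begin{lemma}
We have $S_h(\alpha) = \alpha^h/h!$ if and only if $\alpha^h \leq h!/c_h$.
\end{lemma}
\begin{proof}
Since $\int f^{*h} = \alpha^h$, we always have $S_h(\alpha) \leq \alpha^h/h!$. Let $\varepsilon > 0$. If $\alpha^h \leq h!/c_h$, there is an admissible $f$ with $f^{*h}/h! \leq 1+\varepsilon$, and then $\Phi(f) \geq (1+\varepsilon)^{-1}\alpha^h/h!$.

Conversely, suppose $S_h(\alpha) = \alpha^h/h!$. Then some admissible $f$ satisfies $f^{*h}/h! \leq 1 + G$ with $G \geq 0$ and $\int G \leq \varepsilon$. Let $\chi$ be the uniform probability density on $[0,\delta]$. Since $f * \chi$ is supported in $[0,1+\delta]$ and $\chi^{*h} \leq 1/\delta$, we get
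$$ \frac{c_h \alpha^h}{1+\delta} \leq \|(f*\chi)^{*h}\|_{L^\infty} \leq h!\left(1 + \frac{\varepsilon}{\delta}\right).$$
Now let $\varepsilon \to 0$ and then $\delta \to 0$.
\end{proof}

\subsection{Many sums and few differences.}
For sets $U_1, \dots, U_t \subset \Z^D$ and $J \subset [t]$, write $U_J$ for the sumset $\sum_{i \in J} U_i$. A \emph{pattern} is a sequence $J_1, \dots, J_r$ of $r \geq 2$ pairwise disjoint subsets of $[t]$ with
$$ |J_l| \leq h-1 \quad \mbox{for all } l \qquad \mbox{and} \qquad \sum_{l=1}^r (h - |J_l|) = h.$$
In a pattern, $r \leq h$, no $J_l$ is empty, and $\sum |J_l| = (r-1)h$. For $h=2$ a pattern is a pair of singletons, and (iii) below says that $U_i - U_j$ is small for $i \neq j$. Standard basis vectors are denoted by $\be_i$.

\begin{lemma}
For every $t \geq h$ and $\eta > 0$ there are $D$ and nonempty finite sets $U_1, \dots, U_t \subset \Z^D$ of a common size $\nu$ such that:
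\begin{enumerate}
\item[(i)] the first $t$ coordinates of every element of $U_i$ form the vector $\be_i$;
\item[(ii)] for every $I \subset [t]$ with $|I| = h$, all but a proportion of at most $\eta$ of the tuples in $\prod_{i \in I} U_i$ have a sum shared with no other tuple in this product;
\item[(iii)] for every pattern, with $J = J_1 \cup \dots \cup J_r$,
$$ \left| \left\{ (\sigma_2 - \sigma_1, \dots, \sigma_r - \sigma_1) : \sigma_l \in U_{J_l} \right\} \right| \leq \eta \prod_{i \in J} |U_i|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Given two systems $(U_i)$ and $(U_i')$, consider their product $(U_i \times U_i')$. The exceptional proportions in (ii) at most add up, and (iii) holds for a given pattern as soon as it holds in one factor. Taking a product with the system $(\{\be_i\})$ ensures (i). Taking a product with pairwise disjoint sets of basis vectors, of suitable cardinalities, makes the sizes equal. Neither factor has exceptions in (ii). It therefore suffices to find, for one pattern at a time, sets of arbitrary sizes which satisfy (iii) for that pattern and have an arbitrarily small exceptional proportion in (ii).

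Suppose $r=2$. Pick $i \in J_1$ and $j \in J_2$, let $E$ be the standard basis of $\Z^R$ with $R \geq 2$, and let $E^T$ be its $T$-th Cartesian power. Put $U_i = E^T$ and $U_j = -E^T$, and let all other sets be $\{0\}$. A nonzero difference of two basis vectors determines both of them, so the exceptional proportion in (ii) is at most $T/R$. The set in (iii) is $-(E+E)^T$, which has size
$$ \left( \frac{R(R+1)}{2} \right)^T \leq \left(\frac34\right)^T |U_i||U_j|.$$
We take first $T$ and then $R$ large.

Suppose $r \geq 3$. Let $K \subset \mathbb{Q}^J$ be the space of vectors $\sum_l y_l \mathbf{1}_{J_l}$ with $\sum_l y_l = 0$, and let $v_i$ be the image of $\be_i$ in $\mathbb{Q}^J/K$. The $v_i$ generate a free abelian group. The support of a nonzero vector of $K$ contains two of the sets $J_l$, and since $r \geq 3$, any two of them together have at least $h+1$ elements. So any $h$ or fewer of the $v_i$ are linearly independent. Put $U_i = \{x v_i : x = 0, \dots, R-1\}$ for $i \in J$ and $U_i = \{0\}$ otherwise. Then (ii) has no exceptions.

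For (iii), write $\sigma_l = \sum_{i \in J_l} x_i v_i$. The vector $\sum_{i \in J_l} v_i$ does not depend on $l$, so subtracting the same integer from all $x_i$ leaves every $\sigma_l - \sigma_1$ unchanged. We may thus assume $\min x_i = 0$. This leaves at most $|J| R^{|J|-1}$ possibilities, which is enough for large $R$.
\end{proof}

\subsection{A finite model.}
Let $\Gamma$ be a family of $h$-element subsets, called edges, of a set of $m$ vertices. Let $\psi$ map the vertices to $\{0, \dots, L-1\}$, and write $\psi(e) = \sum_{u \in e} \psi(u)$. We call $(\Gamma, \psi)$, together with a partition of $\Gamma$ into classes $\Gamma_z$, an \emph{$(m,L,k)$-model} if:
\begin{enumerate}
\item[(M1)] each integer is equal to $\psi(e)$ for at most $k$ edges $e$;
\item[(M2)] edges $e,e'$ in different classes satisfy $|\psi(e) - \psi(e')| \geq h$;
\item[(M3)] the edges of each class are pairwise disjoint, and their union contains no other edge of $\Gamma$.
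\end{enumerate}

\begin{lemma}
Let $f$ be a step function with $\int f = \alpha > 0$, and let $\varepsilon > 0$. There is an $(m,L,k)$-model with
$$ m^h \leq \alpha^h kL \qquad \mbox{and} \qquad |\Gamma| \geq (\Phi(f) - \varepsilon) kL.$$
\end{lemma}
\begin{proof}
Let $f$ have $n$ steps, and fix large integers $k$ and $B > h$. Apply Lemma 3 with $\eta = 1/t$. In this proof, asymptotic notation refers to $t \to \infty$ with $f,h,k,B$ fixed. The vertex set is $U_1 \cup \dots \cup U_t$, which has size $m = t\nu$. We say that the elements of $U_i$ have color $i$. Put
$$ q = \left\lceil \frac{m^h}{\alpha^h k n} \right\rceil \qquad \mbox{and} \qquad L = nq.$$
Then $m^h \leq \alpha^h kL$, $m^h/L \to \alpha^h k$ and $m^h/q = O(1)$.

Let $\mathcal{E}$ consist of those $h$-sets of vertices with distinct colors that are not exceptional in (ii), so that $|\mathcal{E}| = (1-o(1)) m^h/h!$. Write $\Sigma e \in \Z^D$ for the sum of the elements of $e$. By (i) and (ii), the vectors $\Sigma e$ with $e \in \mathcal{E}$ are distinct. Their first $t$ coordinates add up to $h$, so any two of them are linearly independent. A given $e \in \mathcal{E}$ shares a color with at most $h \nu m^{h-1} = hm^h/t$ members of $\mathcal{E}$.

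\medskip

\emph{A random projection.} Let $\theta : \Z^D \to \R/\Z$ be a uniformly random homomorphism. Its values on linearly independent vectors are independent and uniform. Independently of $\theta$ and of each other, choose $j_u \in \{0, \dots, n-1\}$ for all vertices $u$, taking the value $j$ with probability $f(j/n)/(\alpha n)$. Representing $\theta(u)$ in $[0,1)$, we set
$$ \psi(u) = q j_u + \lfloor q\, \theta(u) \rfloor \in \{0, \dots, L-1\}.$$
This takes the value $i$ with probability $f(i/L)/(\alpha L)$, and for every $e \in \mathcal{E}$
\begin{equation}\label{arc}
\theta(\Sigma e) \in \frac{\psi(e)}{q} + \left[0, \frac hq\right) \pmod 1.
\end{equation}

For $0 \leq s < hL$, let $Z_s$ be the number of $e \in \mathcal{E}$ with $\psi(e) = s$. By (i), the values of $\psi$ at vertices of distinct colors are independent. Hence $\alpha^h L\, \mathbb{P}(\psi(e) = s)$ is a Riemann sum of mesh $1/L$ for the integral defining $f^{*h}(s/L)$. The integrand is bounded and is locally constant outside a bounded number of hyperplanes, so the error is $O(1/L)$. Uniformly in $s$, we obtain
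$$ \E Z_s = k\, \frac{f^{*h}(s/L)}{h!} + o(1).$$
If $e$ and $e'$ have no common color, the events $\psi(e) = s$ and $\psi(e') = s$ are independent. For any $e \neq e'$, both occur with probability at most $(h/q)^2$ by \eqref{arc}. Therefore
$$ \operatorname{Var} Z_s \leq \E Z_s + m^h \cdot \frac{hm^h}{t} \cdot \frac{h^2}{q^2} = \E Z_s + o(1).$$
With $C = \|f^{*h}\|_{L^\infty}^{1/2}$, it follows that
\begin{equation}\label{count}
\E \min\{k, Z_s\} \geq \min\{k, \E Z_s\} - \sqrt{\operatorname{Var} Z_s} \geq k \min\left\{1, \frac{f^{*h}(s/L)}{h!}\right\} - C\sqrt k - o(1).
\end{equation}

\emph{Bad edges.} Call $e, e' \in \mathcal{E}$ \emph{close} if $\theta(\Sigma e - \Sigma e')$ is within $2B/q$ of $0$ in $\R/\Z$. By \eqref{arc}, this holds whenever $|\psi(e) - \psi(e')| < B$. Call $e \in \mathcal{E}$ \emph{bad} if
\begin{enumerate}
\item[(a)] $e$ is close to another member of $\mathcal{E}$ with which it shares a color, or
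\item[(b)] $e \subset e_1 \cup \dots \cup e_r$ for some $r \geq 2$ and $e_1, \dots, e_r \in \mathcal{E}$ which all meet $e$, have pairwise disjoint sets of colors, and are all close to $e_1$.
\end{enumerate}
For a fixed $e$, the probability of (a) is at most $(hm^h/t)(4B/q) = o(1)$.

In case (b), the sets $T_l = e \cap e_l$ partition $e$, and the color sets $J_l$ of $e_l \setminus e$ form a pattern. Moreover,
$$ \Sigma e_l - \Sigma e_1 = (\Sigma T_l - \Sigma T_1) + (\sigma_l - \sigma_1) \qquad \mbox{with } \sigma_l \in U_{J_l}.$$
For a given $r$ there are at most $h^h$ ordered partitions, and for each of them at most $t^{(r-1)h}$ patterns. By (iii), the tuple $(\Sigma e_l - \Sigma e_1)_{2 \leq l \leq r}$ has at most $h^h m^{(r-1)h}/t$ possible values. Each such tuple consists of linearly independent vectors, by (i) and the disjointness of the colors. The probability of (b) is therefore at most
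$$ \sum_{r=2}^h \frac{h^h}{t} \left( \frac{4Bm^h}{q} \right)^{r-1} = o(1).$$
So the expected number of bad members of $\mathcal{E}$ is $o(m^h) = o(L)$.

\medskip

\emph{The model.} For each $s$, retain $\min\{k, Z_s\}$ of the sets $e \in \mathcal{E}$ with $\psi(e) = s$. Then delete the bad ones, and those for which $\psi(e)$ is congruent to one of $0, \dots, h-1$ modulo $B$. Let $\Gamma$ be what remains, and put $e$ into the class $z = \lfloor \psi(e)/B \rfloor$. Properties (M1) and (M2) are immediate. Any two edges of a class are close, so by (a) they have no common color and are disjoint. Another edge contained in the union of the class would meet at least two of its edges and would be bad by (b). This proves (M3).

The congruence condition removes at most $kh(hL/B+1)$ edges. Summing \eqref{count} over $s$ and using the continuity of $f^{*h}$, we find
$$ \frac{\E |\Gamma|}{kL} \geq \Phi(f) - \frac{hC}{\sqrt k} - \frac{h^2}{B} - o(1).$$
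For $k$ and $B$ large, and then $t$ large, some outcome has the required size.
\end{proof}

\subsection{From the model to the integers.}
We now fix a model with $\Gamma \neq \emptyset$. Write $d = h-1$, and list the vertices of each edge in a fixed order $u_0, \dots, u_d$. Coordinates of $w \in \Z^h$ are denoted by $w(0), \dots, w(d)$, with basis vectors $\be_0, \dots, \be_d$. The next lemma supplies the directions of our progressions. It is the place where the matchings have to be induced.

\begin{lemma}
Let $a$ be a sufficiently large integer, and let $p_z \in [a^d/2, a^d]$ be distinct primes, one for each class. There are vectors $w_u \in \Z^h$ with $w_u(0) = 1$, one for each vertex, such that every edge $e = \{u_0, \dots, u_d\} \in \Gamma_z$ satisfies:
\begin{enumerate}
\item[(W1)] $|\det(w_{u_0}, \dots, w_{u_d})| = p_z M_e$, where $M_e$ is an integer divisible by none of the chosen primes;
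\item[(W2)] $p_z$ divides $w_{u_i}(d)$ for all $i$;
\item[(W3)] if $\sum_i \beta_i w_{u_i} \equiv 0 \pmod{p_z}$, then $\beta_i \equiv a^i \beta_0 \pmod{p_z}$ for $0 \leq i < d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, it suffices to fix $z$ and choose the vectors modulo $p^2$, where $p = p_z$. Put $\gamma_i = a^i$ for $i < d$ and $\gamma_d = -(\gamma_0 + \dots + \gamma_{d-1})$. Since $0 < |\gamma_i| \leq 2a^{d-1} < p$, none of these vanishes modulo $p$. Consider the affine spaces
$$ H = \{w \in \mathbb{F}_p^h : w(0) = 1\} \qquad \mbox{and} \qquad H' = \{w \in H : w(d) = 0\},$$
of dimensions $d$ and $d-1$. For each of the pairwise disjoint edges of $\Gamma_z$, choose $w_{u_0}, \dots, w_{u_d} \in H'$ uniformly at random subject to $\sum_i \gamma_i w_{u_i} = 0$. Since the $\gamma_i$ are nonzero and add up to zero, any $d$ of these vectors are independent and uniform in $H'$. For every remaining vertex choose $w_u$ uniformly in $H$. All these choices are made independently.

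By (M3), an edge outside $\Gamma_z$ has at most $d$ vertices in the union of $\Gamma_z$. Reveal its vectors one at a time, starting with these vertices. Each vector falls into the affine span of the earlier ones with probability at most $1/p$. The same is true of the first $d$ vectors of an edge in $\Gamma_z$. In $H$, affine and linear independence agree. Hence, once $p > h|\Gamma|$, there is a choice for which every edge outside $\Gamma_z$ has nonzero determinant modulo $p$, and $w_{u_0}, \dots, w_{u_{d-1}}$ are linearly independent for every edge in $\Gamma_z$. For an edge in $\Gamma_z$, every linear relation is then a multiple of $\gamma$, which gives (W3).

Finally, lift the vectors modulo $p^2$, keeping $w_u(0) = 1$. On each edge of $\Gamma_z$ take $w_{u_i}(d) = 0$ for $i < d$ and $w_{u_d}(d) = p$. Its determinant is then $p$ times a minor which is nonzero modulo $p$. This gives (W1) and (W2).
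\end{proof}

\begin{lemma}
Given an $(m,L,k)$-model and $0 < \varepsilon < 1$, for every sufficiently large $N$ there is $A \subset [N]$ with
$$ |A| \leq m \left( \frac{N}{kL} \right)^{1/h} \qquad \mbox{and} \qquad |hA| \geq (1-\varepsilon) \frac{|\Gamma|}{kL} N.$$
\end{lemma}
\begin{proof}
Let $a$ be a large integer and put $b = \lfloor a ((1-\varepsilon/2)/k)^{1/d} \rfloor$. By the prime number theorem, we can choose distinct primes $p_z \in [(1-\varepsilon/2)a^d, a^d]$. They satisfy $kb^d \leq p_z$. We take $a$ so large that Lemma 5 applies and
\begin{equation}\label{ratio}
\frac{1-\varepsilon}{k} < \left( \frac{b}{a+2} \right)^h \frac{a+1}{b+h} < \frac1k.
\end{equation}
This is possible because the middle expression tends to $(1-\varepsilon/2)/k$. Let $P = \prod_z p_z$ and $M = \prod_e M_e$. These two numbers are coprime.

By (M1), we can assign labels $\kappa(e) \in \{0, \dots, k-1\}$ so that $\psi(e)$ and $\kappa(e)$ together determine $e$. For each vertex $u$ and each $\tau \in \{0, \dots, b-1\}$, choose a multiple $\rho_u(\tau)$ of $M$ in $[0, PM)$ such that, whenever $u$ is the vertex $u_i$ of an edge $e \in \Gamma_z$,
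\begin{equation}\label{offset}
M^d \rho_u(\tau) \equiv \begin{cases} \tau b^i & \mbox{if } i < d \\ \kappa(e) b^d & \mbox{if } i = d \end{cases} \pmod{p_z}.
\end{equation}
A vertex lies in at most one edge of each class, so the Chinese remainder theorem allows this.

\medskip

\emph{The set.} All the data above are now fixed. Let $Q$ be a large integer with $Q \equiv 0 \pmod P$ and $Q \equiv 1 \pmod M$. From here on, implied constants may depend on everything except $Q$. Define $\lambda : \Z^h \to \Z$ by
$$ \lambda(y) = \sum_{j=0}^d y(j)\, Q^{d-j} M^j.$$
Then $\lambda(w_u) = Q^d + O(Q^{d-1})$. By (W2), $p_z$ divides $\lambda(w_u)$ whenever $u$ lies in an edge of $\Gamma_z$. Put
$$ \ell = \left\lceil \frac{Q}{a+1} \right\rceil, \qquad \ell' = \left\lfloor \frac{Q}{a+2} \right\rfloor, \qquad W = (b+h)\ell Q^d.$$
Let $X$ be the union of the blocks $X_\tau = [\tau \ell, \tau\ell + \ell') \cap \Z$ for $0 \leq \tau < b$. The gaps between these blocks tend to infinity with $Q$. For a vertex $u$ and $x \in X_\tau$, define
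$$ \phi_u(x) = \psi(u) W + x \lambda(w_u) + M^d \rho_u(\tau).$$
For large $Q$ we have
\begin{equation}\label{position}
\phi_u(x) - \psi(u) W = xQ^d + O(Q^d) \qquad \mbox{and} \qquad 0 \leq \phi_u(x) - \psi(u) W < W.
\end{equation}
Let $A$ be the set of all numbers $1 + \phi_u(x)$. Then $A \subset [LW]$ and $|A| \leq m|X|$.

We claim that the $|\Gamma||X|^h$ sums
$$ \sum_{i=0}^d \phi_{u_i}(x_i), \qquad e = \{u_0, \dots, u_d\} \in \Gamma, \quad (x_0, \dots, x_d) \in X^h,$$
are all different. Suppose that $(e,x)$ and $(e',x')$ give the same sum, where $x_i \in X_{\tau_i}$ and $x_i' \in X_{\tau_i'}$.

\medskip

\emph{The sum determines the edge.} By \eqref{position}, $|\psi(e) - \psi(e')| < h$. So by (M2), both edges lie in one class $\Gamma_z$. Write $p = p_z$, and note that $p$ divides $W$. By \eqref{offset}, the sum is congruent modulo $p$ to
$$ \tau_0 + \tau_1 b + \dots + \tau_{d-1} b^{d-1} + \kappa(e) b^d,$$
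which lies in $[0, kb^d) \subset [0,p)$. Hence $\kappa(e) = \kappa(e')$ and $\tau_i = \tau_i'$ for $i < d$. In particular $|x_i - x_i'| < \ell'$ for $i < d$, while $|x_d - x_d'| < b\ell$. Now \eqref{position} gives
$$ |\psi(e) - \psi(e')|\, W \leq (b+d)\ell Q^d + O(Q^d) < W.$$
Thus $\psi(e) = \psi(e')$, and so $e = e'$.

\medskip

\emph{The sum determines the summands.} The equality of the two sums now reads
$$ \sum_{i=0}^d (x_i - x_i') \lambda(w_{u_i}) + M^d \Delta = 0, \qquad \mbox{where } \Delta = \rho_{u_d}(\tau_d) - \rho_{u_d}(\tau_d').$$
By \eqref{offset}, $\Delta$ is a multiple of $pM$, and $\Delta = O(1)$. Let $\Lambda$ be the lattice with basis $w_{u_0}, \dots, w_{u_d}$. By (W1), it contains $pM\Z^h$. We can therefore write $\Delta \be_d = \sum_i \zeta_i w_{u_i}$ with integers $\zeta_i = O(1)$. The vector
$$ y = \sum_{i=0}^d (x_i - x_i' + \zeta_i)\, w_{u_i} \in \Lambda$$
satisfies $\lambda(y) = 0$ and $\|y\|_\infty = O(Q)$. The polynomial $\sum_j y(j) \xi^j$ vanishes at $\xi = M/Q$, so by Gauss's lemma it is divisible by $Q\xi - M$ in $\Z[\xi]$. In other words,
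$$ y = Qv - Mv', \qquad \mbox{where } v = (0, v_1, \dots, v_d) \mbox{ and } v' = (v_1, \dots, v_d, 0)$$
are integer vectors. Since $\|y\|_\infty \geq (Q-M)\|v\|_\infty$, both are $O(1)$.

The vectors $pQv = py + pMv'$ and $pMv$ lie in $\Lambda$. As $Q$ and $M$ are coprime, so does $pv$. Write $pv = \sum_i \beta_i w_{u_i}$ with integers $\beta_i$. Comparing coefficients in $y = Qv - Mv'$ gives $x_i - x_i' = Q\beta_i/p + O(1)$. For $i < d$ we know that $|x_i - x_i'| < Q/(a+2)$, and thus, for large $Q$,
$$ |\beta_i| < \frac{p}{a+1} \qquad (0 \leq i < d).$$
For $i + 1 < d$, the integer $\beta_{i+1} - a\beta_i$ is divisible by $p$ by (W3) and is smaller than $p$ in absolute value, so it vanishes. Consequently
$$ a^{d-1} |\beta_0| = |\beta_{d-1}| < \frac{p}{a+1} < a^{d-1},$$
which forces $\beta_0 = \dots = \beta_{d-1} = 0$. The zeroth coordinate of $pv$ gives $\sum_i \beta_i = 0$, so $\beta_d = 0$ as well. Hence $v = 0$ and $y = 0$, which means that $x_i - x_i' = -\zeta_i$ for all $i$. In particular $x_d - x_d' = O(1)$, so $x_d$ and $x_d'$ lie in the same block. But then $\Delta = 0$, all $\zeta_i$ vanish, and $x = x'$. This proves the claim.

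\medskip

\emph{Counting.} The admissible values of $Q$ form an arithmetic progression. Given a large $N$, take the largest one with $LW \leq N$, so that $LW = (1-o(1))N$. As $Q \to \infty$, the ratio $|X|^h/W = (b\ell')^h/W$ tends to the middle expression in \eqref{ratio}. For large $N$ we thus have
$$ (1-\varepsilon) \frac{N}{kL} \leq |X|^h \leq \frac{N}{kL}.$$
Together with $|A| \leq m|X|$ and $|hA| \geq |\Gamma||X|^h$, this proves the lemma.
\end{proof}

\subsection{Conclusion of the argument.}
Fix $\alpha > 0$ and a small $\varepsilon > 0$. Choose a step function $f$ with $\int f = \alpha$ and $\Phi(f) \geq S_h(\alpha) - \varepsilon$. Lemma 4 turns $f$ into a model, and Lemma 6 turns the model into sets $A \subset [N]$, for all large $N$, with
$$ |A| \leq \alpha N^{1/h} \qquad \mbox{and} \qquad |hA| \geq (1-\varepsilon)(S_h(\alpha) - 2\varepsilon) N.$$
Lemma 1 gives the matching upper bound, and Lemma 2 identifies the threshold. This proves the full result.

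Now let $h=2$, where the threshold is $\alpha_0 = \sqrt{2/c_2} = 2/\sqrt c$. The full result provides sets $A_N \subset [N]$ with $|A_N| \leq \alpha_0 \sqrt N$ and $|A_N + A_N| = (\alpha_0^2/2 + o(1))N$. Since $|A_N + A_N| \leq \binom{|A_N|+1}{2}$, these sets have $(\alpha_0 + o(1))\sqrt N$ elements and are quasi-Sidon.

Conversely, let $A_N$ be any quasi-Sidon sequence. The ratio $|A_N|/\sqrt N$ is bounded because $|A_N + A_N| \leq 2N$. If it tends to $\alpha > 0$ along a subsequence, then Lemma 1 and the continuity of $S_2$ give $\alpha^2/2 \leq S_2(\alpha)$. By Lemma 2, $\alpha \leq \alpha_0$. \qed

\subsection{Remarks.}
Since $1/h \leq c_h \leq 1$, the threshold $(h!/c_h)^{1/h}$ for almost all $h$-fold sums to be different is asymptotic to $h/e$. By comparison, the sets of Bose \& Chowla \cite{bc}, in which all $h$-fold sums are different, give the constant $1$. Our sets contain long arithmetic progressions, so the argument says nothing about that exact problem. It also gives no new information on the numerical value of $c$.

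\end{document}
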